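\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lip}{\mathrm{Lip}}

\title{Convergence rate and concentration inequalities\\ for Gibbs sampling: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Gaussian concentration inequality of Wang and Wu for the empirical mean of the Gibbs sampler, together with their convergence rate. The proof follows the Lipschitz coefficients of the observable through single-site updates, and needs no coupling construction or tensorization theorem. It also weakens their hypothesis $\|C\|_1<1/2$ on the Dobrushin matrix to $\|C\|_1<1$, and gives the optimal constant.
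\end{abstract}

\section{Introduction}\label{sec1}

Consider a Gibbs probability measure
\[
\mu(\dd x)\propto \e^{-V(x^1,\ldots,x^N)}\,\pi(\dd x^1)\cdots\pi(\dd x^N)
\]
on a product space $E^N$, and write $\mu_i(\cdot|x)$ for the conditional law of the $i$th coordinate given the others. Resampling that coordinate defines the Markov kernel
\[
K_ig(x)=\int_E g(x^{i,z})\,\mu_i(\dd z|x),
\]
where $x^{i,z}$ is $x$ with its $i$th coordinate replaced by $z$. The \emph{Gibbs sampler} $(Z_k)_{k\ge0}$ resamples the coordinates $1,\ldots,N$ in turn between times $k$ and $k+1$. Its transition kernel is
\[
P=K_1K_2\cdots K_N .
\]
Each $K_i$ preserves $\mu$, so $\mu P=\mu$. Under conditions of Dobrushin type, Wang and Wu \cite{WW} answered two questions:
\begin{itemize}
\item[(1)] How fast does the law of $Z_k$ approach $\mu$?
\item[(2)] How strongly does $\frac1n\sum_{k=1}^nf(Z_k)$ concentrate around $\mu(f)$?
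\end{itemize}

Question (1) can be handled by the classical proof of Dobrushin's uniqueness theorem \cite{Dob}, in the form given by F\"ollmer \cite{Fol} and Simon \cite{Simon}. For finite spin systems this is explained by Dyer, Goldberg and Jerrum \cite{DGJ08,DGJ09}, who attribute the observation to Sokal. We include that argument, which takes a few lines, and claim no novelty for it.

Question (2) accounts for most of the work in \cite{WW}, and is the subject of this paper. The proof there has four parts:
\begin{itemize}
\item a coupling of two copies of the sampler;
\item a path expansion of a product of $N$ matrices, which bounds the Wasserstein contraction coefficient of $P$;
\item a second coupling, after Marton \cite{Marton}, which together with the chain rule for entropy gives a transport inequality for $P(x,\cdot)$;
\item the dependent tensorization theorem of Djellout, Guillin and Wu \cite{DGW}.
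\end{itemize}

We replace all four by one observation. The function $\sum_{k=1}^nP^kf$ is built from $0$ by cyclically adding $f$ and applying $K_N,\ldots,K_1$. The kernel $K_j$ resets the $j$th Lipschitz coefficient to zero, and before the next reset each of the other operations occurs only once. So the coefficients stay bounded as soon as the column sums of the Dobrushin matrix are less than $1$ (Lemma~\ref{reset}). It remains to apply a one-site Laplace transform bound at each update. Iterating such a bound is a standard device; see \cite[Proposition 2.10]{DGW}. Other related work is discussed in Remark~\ref{related}.

Section~\ref{sec2} contains the statements and Section~\ref{sec3} the proofs.

\section{Main results}\label{sec2}

We work in the setting of \cite{WW}. The space $E$ is Polish, $d$ is a lower semi-continuous metric on it, and $E^N$ carries the metric $d_{L^1}(x,y)=\sum_i d(x^i,y^i)$. Functions are always taken to be universally measurable. For $g:E^N\to\rr$ put
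\[
\delta_j(g)=\sup_{x=y\ \mathrm{off}\ j}\frac{|g(x)-g(y)|}{d(x^j,y^j)} .
\]
Changing one coordinate at a time gives
\begin{equation}\label{tele}
|g(x)-g(y)|\le\sum_{j=1}^N\delta_j(g)\,d(x^j,y^j),
\end{equation}
so that $\|g\|_{\Lip(d_{L^1})}=\max_j\delta_j(g)$.

\subsection{Dobrushin's interdependence coefficients}

The Wasserstein distance $W_{1,d}(\nu_1,\nu_2)$ is the infimum of $\ee\,d(X,Y)$ over all couplings $(X,Y)$ of $\nu_1$ and $\nu_2$. It follows at once that, for integrable $F$,
\begin{equation}\label{easy}
|\nu_1(F)-\nu_2(F)|\le\|F\|_{\Lip}\,W_{1,d}(\nu_1,\nu_2).
\end{equation}
The Kantorovich--Rubinstein theorem \cite[Theorem 1.14]{Vill} says that, for a lower semi-continuous metric on a Polish space, $W_{1,d}(\nu_1,\nu_2)$ is the supremum of the left-hand side over bounded $F$ with $\|F\|_{\Lip}\le1$. This is the only external result in our proofs, and it is needed only for Theorem~\ref{rate}(b).

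As in \cite{WW}, we assume that $\mu$ and all the $\mu_i(\cdot|x)$ have finite first moments, and that the Dobrushin coefficients
\[
c_{ij}=\sup_{x=y\ \mathrm{off}\ j}\frac{W_{1,d}(\mu_i(\cdot|x),\mu_i(\cdot|y))}{d(x^j,y^j)}
\]
are finite. Since $\mu_i(\cdot|x)$ does not depend on $x^i$, the matrix $C=(c_{ij})$ has zero diagonal. Dobrushin's condition has a row version and a column version:
\[
\text{(H1)}\quad r:=\max_i\sum_{j=1}^Nc_{ij}<1,
\qquad\qquad
\text{(H2)}\quad r_1:=\|C\|_1=\max_j\sum_{i=1}^Nc_{ij}<1 .
\]

\subsection{Transport inequality and Bobkov--G\"otze's criterion}

Let $H(\nu|\rho)$ denote relative entropy. A probability measure $\rho$ on $E$ satisfies the transport inequality $T_1(C_1)$ if $W_{1,d}(\rho,\nu)\le\sqrt{2C_1H(\nu|\rho)}$ for every probability measure $\nu$. The last hypothesis is that, for some $C_1>0$,
\[
\text{(H3)}\quad \mu_i(\cdot|x)\text{ satisfies }T_1(C_1)\text{ for all }i\text{ and }x .
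\]
For the discrete metric this always holds with $C_1=1/4$, by Pinsker's inequality. We use (H3) through one half of the criterion of Bobkov and G\"otze, whose standard proof we recall.

\begin{lem}[\cite{BG}]\label{BG}
If $\rho$ has a finite first moment and satisfies $T_1(C_1)$, and $\|F\|_{\Lip}\le L$, then $\rho(\e^F)\le\exp\{\rho(F)+C_1L^2/2\}$.
\end{lem}

\begin{proof}
For bounded $F$, let $\dd\nu=\e^F\dd\rho/\rho(\e^F)$ and $H=H(\nu|\rho)$. By \eqref{easy},
\[
\log\rho(\e^F)-\rho(F)=\nu(F)-\rho(F)-H\le L\sqrt{2C_1H}-H\le C_1L^2/2 .
\]
For general $F$, truncate, and pass to the limit by Fatou's lemma and dominated convergence.
\end{proof}

\subsection{Main results}

\begin{theorem}[Convergence rate]\label{rate}
Assume \textup{(H1)}. Let $(X,Y)$ be any coupling of two initial distributions $\nu_1,\nu_2$ on $E^N$, and let $k\ge1$.
\begin{itemize}
\item[\textup{(a)}] For every Lipschitz function $f$ on $E^N$ for which the integrals on the left exist,
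\[
|\nu_1P^kf-\nu_2P^kf|\le r^k\max_i\ee\,d(X^i,Y^i)\sum_{j=1}^N\delta_j(f).
\]
\item[\textup{(b)}] If $\nu_2=\mu$, then
\[
W_{1,d_{L^1}}(\nu_1P^k,\mu)\le Nr^k\max_i\ee\,d(X^i,Y^i).
\]
\end{itemize}
\end{theorem}

This is Theorem 2.3 of \cite{WW}. It controls the bias in part (b) of the main theorem.

\begin{theorem}[Concentration]\label{conc}
Assume \textup{(H2)} and \textup{(H3)}, and let $\|f\|_{\Lip(d_{L^1})}\le\alpha$ with $\alpha>0$. Let $x\in E^N$, $n\ge1$ and $t>0$.
\begin{itemize}
\item[\textup{(a)}] We have
\begin{equation}\label{main}
\pp_x\biggl(\frac1n\sum_{k=1}^nf(Z_k)-\frac1n\sum_{k=1}^nP^kf(x)\ge t\biggr)
\le\exp\biggl\{-\frac{t^2(1-r_1)^2n}{2C_1\alpha^2N}\biggr\}.
\end{equation}
\item[\textup{(b)}] If \textup{(H1)} also holds, then
\[
\pp_x\biggl(\frac1n\sum_{k=1}^nf(Z_k)-\mu(f)\ge\frac Mn+t\biggr)
\le\exp\biggl\{-\frac{t^2(1-r_1)^2n}{2C_1\alpha^2N}\biggr\},
\]
where
\[
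M=\frac r{1-r}\,\max_i\int d(x^i,y^i)\,\mu(\dd y)\,\sum_{j=1}^N\delta_j(f).
\]
\end{itemize}
\end{theorem}

\begin{remark}
Theorem 2.7 of \cite{WW} assumes $r_1<1/2$ and has $(1-2r_1)^2$ in place of $(1-r_1)^2$, so it is contained in Theorem~\ref{conc}. Wang and Wu leave open whether the speed $n/N$ persists for all $r_1<1$, and \eqref{main} shows that it does. Their argument needs $P$ to contract $W_{1,d_{L^1}}$, which can fail under (H2) \cite[Remark 3.3]{WW}. The proof below makes no use of such a contraction.
\end{remark}

\begin{remark}
The constant in \eqref{main} is optimal for every $N\ge2$ and every value $\theta\in[0,1)$ of $r_1$. Take $E=\rr$ with its usual metric and Lebesgue measure, $a=\theta/(N-1)$, and
\[
V(x)=\frac12\sum_i(x^i)^2-a\sum_{i<j}x^ix^j,\qquad f(x)=\sum_ix^i .
\]
Then $\mu_i(\cdot|x)$ is Gaussian with mean $a\sum_{j\ne i}x^j$ and variance $1$, so $r_1=\theta$ and we may take $C_1=\alpha=1$. The sampler satisfies $Z_k^i=a\sum_{j<i}Z_k^j+a\sum_{j>i}Z_{k-1}^j+\varepsilon_k^i$ with independent standard Gaussian variables $\varepsilon_k^i$. Summing over $i$ and $k$ gives
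\[
(1-\theta)\sum_{k=1}^nf(Z_k)=\sum_{k=1}^n\sum_{i=1}^N\varepsilon_k^i+h(Z_0)-h(Z_n),
\qquad h(x)=a\sum_j(j-1)x^j .
\]
The variance of $h(Z_n)$ under $\pp_x$ does not depend on $x$, so it is at most $\operatorname{Var}_\mu(h)$ by the law of total variance. Hence the empirical mean is Gaussian with variance asymptotic to $N/(n(1-\theta)^2)$, and the logarithms of the two sides of \eqref{main} are equivalent as $n\to\infty$.
\end{remark}

\begin{remark}\label{related}
Constants of the form $(1-r_1)^{-2}$ are familiar for dependent sequences. They appear in Marton \cite{Marton} for contracting Markov chains, and in \cite[Theorem 2.5]{DGW} for interdependence coefficients that depend only on the time lag. Both results are proved by coupling. Kontorovich and Raginsky \cite{KR} combine the coefficients $\delta_j$ with the Bobkov--G\"otze bound in a general martingale scheme, which takes bounds on the $\delta_j$ of conditional expectations as its input. Lemma~\ref{reset} supplies bounds of this kind for the Gibbs sampler.

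The closest recent result is the inequality of Li \cite[Theorem 3.1]{Li} for sequences in a finite alphabet, proved with a Doob martingale, a coupling of future trajectories and the resolvent of a triangular influence matrix. For finite $E$ with the discrete metric, one could obtain the exponent in \eqref{main} by applying it to the $nN$ successively resampled values and bounding the resolvent.

The curvature bounds of Joulin and Ollivier \cite{JO}, and their multi-step extension by Paulin \cite{Paulin}, who also treats the systematic scan, require bounded jumps and give Gaussian tails for the empirical mean only in a bounded range of $t$.
\end{remark}

\section{Proofs of the main results}\label{sec3}

\subsection{The effect of one update}

Both theorems rest on the following classical estimate \cite{Fol,Simon}.

\begin{lem}\label{one}
For every Lipschitz function $g$ on $E^N$,
\[
\delta_i(K_ig)=0,\qquad\delta_j(K_ig)\le\delta_j(g)+c_{ij}\,\delta_i(g)\quad(j\ne i).
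\]
\end{lem}

\begin{proof}
The function $K_ig$ does not depend on $x^i$. If $x=y$ off $j$, where $j\ne i$, write
\[
K_ig(x)-K_ig(y)=\int\bigl[g(x^{i,z})-g(y^{i,z})\bigr]\mu_i(\dd z|x)
+\int g(y^{i,z})\bigl[\mu_i(\dd z|x)-\mu_i(\dd z|y)\bigr].
\]
In absolute value the first term is at most $\delta_j(g)\,d(x^j,y^j)$, and by \eqref{easy} the second is at most $\delta_i(g)\,c_{ij}\,d(x^j,y^j)$.
\end{proof}

In particular each $K_i$ preserves the Lipschitz functions. Applied to $|g|$, this shows that a Lipschitz function $g$ is integrable under every product of these kernels.

\subsection{Proof of Theorem \ref{rate}}

For $0\le i\le N$ let $\Phi_i(g)=r\sum_{j\le i}\delta_j(g)+\sum_{j>i}\delta_j(g)$. By Lemma~\ref{one} and (H1),
\[
\Phi_{i-1}(K_ig)\le\Phi_i(g)-r\,\delta_i(g)+\sum_jc_{ij}\,\delta_i(g)\le\Phi_i(g),\qquad 1\le i\le N.
\]
Thus $\Phi_0(Pg)\le\Phi_N(g)$, that is, $\sum_j\delta_j(Pg)\le r\sum_j\delta_j(g)$. Iterating and using \eqref{tele},
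\[
\ee\,|P^kf(X)-P^kf(Y)|\le\sum_j\delta_j(P^kf)\,\ee\,d(X^j,Y^j)
\le r^k\max_i\ee\,d(X^i,Y^i)\sum_j\delta_j(f),
\]
which gives (a). For (b), use $\mu P^k=\mu$ and take the supremum in (a) over bounded $1$-Lipschitz functions $f$, for which $\sum_j\delta_j(f)\le N$. \qed

\subsection{Proof of Theorem \ref{conc}}

Starting from $g_0=0$, produce functions $g_1,g_2,\ldots$ by performing, one at a time and cyclically, the $N+1$ operations
\[
\text{add }f,\qquad\text{apply }K_N,\qquad\text{apply }K_{N-1},\qquad\ldots,\qquad\text{apply }K_1 .
\]
A full cycle sends $g$ to $P(f+g)$, so $n$ cycles produce $u_n:=\sum_{k=1}^nP^kf$. Put $\beta=\alpha/(1-r_1)$.

\begin{lem}\label{reset}
We have $\delta_j(g_m)\le\beta$ for all $j$ and $m$.
\end{lem}

\begin{proof}
Suppose that the bound holds for $g_0,\ldots,g_{m-1}$ in every coordinate, and fix $j$. Let $l\le m$ be the last index for which $g_l$ was produced by $K_j$, with $l=0$ if there is none. In either case $\delta_j(g_l)=0$.

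The operations leading from $g_l$ to $g_m$ are consecutive in the cycle and do not include $K_j$, so none of them occurs twice. Adding $f$ increases $\delta_j$ by at most $\alpha$. Applying $K_i$ increases it by at most $c_{ij}\beta$, by Lemma~\ref{one} and the induction hypothesis. Therefore
\[
\delta_j(g_m)\le\alpha+\beta\sum_ic_{ij}\le\alpha+r_1\beta=\beta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{conc}]
Fix $\lambda>0$ and let $s=C_1\lambda^2\beta^2/2$. By Lemma~\ref{reset} the function $z\mapsto\lambda g_m(x^{i,z})$ is $\lambda\beta$-Lipschitz, so (H3) and Lemma~\ref{BG} give
\[
K_i\,\e^{\lambda g_m}\le\e^{s+\lambda K_ig_m}\qquad\text{for all }i\text{ and }m .
\]
Use this for $i=N,\ldots,1$ along the cycle that leads from $u_n$ to $u_{n+1}$. Since the kernels preserve inequalities,
\[
P\,\e^{\lambda(f+u_n)}\le\e^{Ns+\lambda u_{n+1}} .
\]
Now let $\Lambda_n(x)=\ee_x\exp\{\lambda\sum_{k=1}^nf(Z_k)\}$. Then $\Lambda_0=1$, and $\Lambda_{n+1}=P(\e^{\lambda f}\Lambda_n)$ by the Markov property. By induction,
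\[
\Lambda_n\le\e^{nNs+\lambda u_n}.
\]
Markov's inequality bounds the probability in \eqref{main} by $\exp\{-n\lambda t+nNC_1\lambda^2\beta^2/2\}$. Choosing $\lambda=t/(NC_1\beta^2)$ proves (a).

For (b), apply Theorem~\ref{rate}(a) with $X=x$ and $Y$ of law $\mu$, and sum over $k$. This gives $|u_n(x)-n\mu(f)|\le M$, so the event in (b) is contained in the event in (a).
\end{proof}

\begin{remark}
The bound $\beta$ may depend on the coordinate. Assume (H3), and replace (H2) by the existence of numbers $b_j\ge0$ with $\delta_j(f)+\sum_ib_ic_{ij}\le b_j$ for all $j$. The induction in Lemma~\ref{reset} then gives $\delta_j(g_m)\le b_j$, and the update $K_i$ contributes $C_1\lambda^2b_i^2/2$ in place of $s$. So the right-hand side of \eqref{main} becomes
\[
\exp\biggl\{-\frac{nt^2}{2C_1\sum_jb_j^2}\biggr\}.
\]
Under (H1) one can take the row vector $b=(\delta_1(f),\ldots,\delta_N(f))\sum_{m\ge0}C^m$, which satisfies $\sum_jb_j\le(1-r)^{-1}\sum_j\delta_j(f)$. This gives the speed $n$, uniformly in $N$, for observables that depend on a bounded number of coordinates. Wang \cite{Wang} studied such observables by coupling in the $\ell^2$ product metric, and weights of resolvent type also occur in \cite{Li}.
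\end{remark}

\begin{thebibliography}{99}

\bibitem{BG} Bobkov, S.G. and G\"otze, F. (1999). Exponential integrability and transportation cost related to logarithmic Sobolev inequalities. \emph{J. Funct. Anal.} \textbf{163} 1--28.

\bibitem{DGW} Djellout, H., Guillin, A. and Wu, L. (2004). Transportation cost-information inequalities and applications to random dynamical systems and diffusions. \emph{Ann. Probab.} \textbf{32} 2702--2732.

\bibitem{Dob} Dobrushin, R.L. (1970). Prescribing a system of random variables by conditional distributions. \emph{Theory Probab. Appl.} \textbf{15} 458--486.

\bibitem{DGJ08} Dyer, M., Goldberg, L.A. and Jerrum, M. (2008). Dobrushin conditions and systematic scan. \emph{Combin. Probab. Comput.} \textbf{17} 761--779.

\bibitem{DGJ09} Dyer, M., Goldberg, L.A. and Jerrum, M. (2009). Matrix norms and rapid mixing for spin systems. \emph{Ann. Appl. Probab.} \textbf{19} 71--107.

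\bibitem{Fol} F\"ollmer, H. (1982). A covariance estimate for Gibbs measures. \emph{J. Funct. Anal.} \textbf{46} 387--395.

\bibitem{JO} Joulin, A. and Ollivier, Y. (2010). Curvature, concentration and error estimates for Markov chain Monte Carlo. \emph{Ann. Probab.} \textbf{38} 2418--2442.

\bibitem{KR} Kontorovich, A. and Raginsky, M. (2016). Concentration of measure without independence: a unified approach via the martingale method. arXiv:1602.00721.

\bibitem{Li} Li, P.-S. (2026). Matrix-decoupled concentration for autoregressive sequences: dimension-free guarantees for sparse long-context rewards. arXiv:2605.06017.

\bibitem{Marton} Marton, K. (1996). Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration. \emph{Ann. Probab.} \textbf{24} 857--866.

\bibitem{Paulin} Paulin, D. (2014). Mixing and concentration by Ricci curvature. arXiv:1404.2802.

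\bibitem{Simon} Simon, B. (1993). \emph{The Statistical Mechanics of Lattice Gases, Vol. I}. Princeton Univ. Press.

\bibitem{Vill} Villani, C. (2003). \emph{Topics in Optimal Transportation}. Graduate Studies in Mathematics \textbf{58}. Amer. Math. Soc.

\bibitem{Wang} Wang, N.-Y. (2014). Concentration inequalities for Gibbs sampling under $d_{l_2}$-metric. \emph{Electron. Commun. Probab.} \textbf{19}, no. 63, 1--11.

\bibitem{WW} Wang, N.-Y. and Wu, L. (2014). Convergence rate and concentration inequalities for Gibbs sampling in high dimension. \emph{Bernoulli} \textbf{20} 1698--1716. arXiv:1410.4329.

\end{thebibliography}
\end{document}
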